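\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\rrd{\rr^d}
\def\eps{\varepsilon}
\def\LL{\mathcal{L}}
\def\EE{\mathcal{E}}
\def\BB{\mathcal{B}}
\def\up{\nabla^{\uparrow}}
\def\dn{\nabla^{\downarrow}}

\begin{document}

\title[Sharp decay and universal profiles]
{Sharp decay and universal asymptotic profiles for nonlinear nonlocal diffusion in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large time behaviour of the solutions to
$$u_t(x,t)=\int_{\rrd}K(x,y)|u(y,t)-u(x,t)|^{p-2}(u(y,t)-u(x,t))\,dy,$$
where $K(x,y)=\psi(y-Ax)+\psi(x-Ay)$. For $p>2$, nonnegative compactly supported data and every invertible matrix $A$, we find the exact order of decay of $\|u(\cdot,t)\|_\infty$. There are three regimes, and in two of them the first eigenvalue vanishes. For hyperbolic $A$ we prove that the rescaled solution converges, in logarithmic coordinates, to an explicit profile that depends neither on the datum nor on the shape of $\psi$. When $|\det A|=1$ this profile solves a degenerate Neumann problem in a triangle. For $1<p<2$ we show that solutions vanish in finite time whenever $A$ has an eigenvalue off the unit circle.
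\end{abstract}

\maketitle

\section{Introduction}

In a nonlocal diffusion model mass moves by jumps, and a symmetric kernel $K(x,y)$ measures the exchange between the sites $x$ and $y$. For a linear equation with a compactly supported convolution kernel, solutions eventually look like those of the heat equation, see \cite{CCR} and the book \cite{AMRT}. This changes when each jump is accompanied by a deformation of the space. Our subject is the problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
u_t(x,t)=\LL u(x,t):=\displaystyle\int_{\rrd}K(x,y)\,\Phi\big(u(y,t)-u(x,t)\big)\,dy,& x\in\rrd,\ t>0,\\[8pt]
u(x,0)=u_0(x),&x\in\rrd,
\end{array}\right.
\end{equation}
where $\Phi(s)=|s|^{p-2}s$ and
$$K(x,y)=\psi(y-Ax)+\psi(x-Ay).$$
Here $A$ is an invertible matrix and $\psi\ge0$ is bounded and compactly supported, with positive integral. No symmetry or continuity of $\psi$ is required. The pair $(A^{-1},\psi(-A\,\cdot))$ gives the same kernel, and time can be rescaled, so we lose nothing by assuming throughout that
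$$D:=|\det A|\ge1,\qquad \int_{\rrd}\psi=1 .$$

Ignat, Pinasco, Rossi and San Antol\'in \cite{IPRS}, extending the case $p=2$ of \cite{IRS}, computed the first eigenvalue of this operator. With $\EE(\varphi)=\iint K(x,y)|\varphi(x)-\varphi(y)|^p\,dx\,dy$, their formula is
\begin{equation}\label{eigen}
\inf_{\varphi\in L^p(\rrd)}\frac{\EE(\varphi)}{\|\varphi\|_p^p}=2\big(1-D^{-1/p}\big)^p,\qquad 1\le p<\infty .
\end{equation}
When $D>1$ they deduced upper bounds for the $L^r$-norms of solutions, $r<\infty$, which are polynomial for $p>2$ and exponential for $p\le2$. Upper bounds for other classes of kernels are in \cite{IR,ERS}. These results leave open the true rate of decay and the shape of the solution, and \eqref{eigen} gives no information when $D=1$. We take up these questions.

Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $A$, and set
$$h_+=\sum_{|\lambda_i|>1}\log|\lambda_i|,\qquad h_-=-\sum_{|\lambda_i|<1}\log|\lambda_i|,\qquad h=\max\{h_+,h_-\}=h_+ .$$
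If $h=0$, we put $Q=\sum_i d_i(d_i+1)/2$, where the $d_i$ are the sizes of the complex Jordan blocks of $A$. For $p>2$ we write
$$\alpha=\frac1{p-2},\qquad \beta=\frac p{p-2},\qquad \gamma=\frac{p-1}{p-2}.$$
The notation $f\asymp g$ means that $f/g$ stays between two positive constants. Our first result covers every matrix.

\begin{theorem}\label{T1}
Let $p>2$ and let $u_0\ge0$ be bounded and compactly supported, with $\int u_0>0$. Then, as $t\to\infty$,
$$
\|u(\cdot,t)\|_\infty\asymp
\begin{cases}
t^{-\alpha}(\log t)^{\gamma}&\text{if } D>1,\\
t^{-\alpha}(\log t)^{\beta}&\text{if } D=1\text{ and }h>0,\\
t^{-Q/(Q(p-2)+p)}&\text{if } h=0.
\end{cases}
$$
\end{theorem}

Our main result describes the solution itself when $A$ is \emph{hyperbolic}, that is, has no eigenvalue of modulus one. Such matrices form an open and dense set. For any $A$, split $\rrd=E_+\oplus E_-\oplus E_0$ and $x=x_++x_-+x_0$ according to the eigenvalues of modulus larger than, smaller than and equal to one. Define
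$$\xi(x)=\sum_{k\ge0}\min\{1,|A^{-k}x_+|\},\qquad \eta(x)=\sum_{k\ge0}\min\{1,|A^{k}x_-|\}.$$
These are logarithmic coordinates. Up to a bounded error, they count the iterations needed to bring $x_+$ and $x_-$ into the unit ball.

The profile is a function $U$ on the triangle $\{\xi,\eta\ge0,\ \xi+\eta\le1\}$. If $D>1$, it is
\begin{equation}\label{U1}
U(\xi,\eta)=c_D(1-\xi)^\gamma,\qquad c_D^{\,p-2}=\frac{\alpha}{(1-D^{-1})\gamma^{p-1}} .
\end{equation}
If $D=1$, let $g$ be the even positive solution of $-(\Phi(g'))'=\alpha g$ in $(-1,1)$ with $g(\pm1)=0$. It is determined by
$$|g'|^p=\frac{\alpha p}{2(p-1)}\big(g(0)^2-g^2\big),\qquad g(0)^{p-2}=\frac{\alpha p}{2(p-1)}\Big(\int_0^1(1-r^2)^{-1/p}dr\Big)^{-p}.$$
Define $R(b)$, $0\le b\le 1/2$, through a parameter $\sigma\in[0,1]$ by
\begin{equation}\label{R}
R=\frac12\exp\Big(\int_\sigma^1\frac{|g'(r)|\,dr}{\beta g(r)+2r|g'(r)|}\Big),\qquad b=\sigma R ,
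\end{equation}
and set
\begin{equation}\label{U2}
U(\xi,\eta)=R(b)^\beta\, g\big(s/R(b)\big),\qquad b=\frac{\xi+\eta}2,\quad s=\frac{\xi-\eta}2 .
\end{equation}

\begin{theorem}\label{T2}
Let $p$ and $u_0$ be as in Theorem \ref{T1}, and let $A$ be hyperbolic. Put $L=\alpha h^{-1}\log t$, and let $q=\gamma$ if $D>1$ and $q=\beta$ if $D=1$. Then, for every $\eps\in(0,1)$,
$$\lim_{t\to\infty}\ \sup_{\xi(x)+\eta(x)\le(1-\eps)L}\Big|\frac{t^\alpha u(x,t)}{L^q}-U\Big(\frac{\xi(x)}L,\frac{\eta(x)}L\Big)\Big|=0 .$$
Moreover, $t^\alpha u\to0$ uniformly on $\{\xi\ge(1+\eps)L\}$ if $D>1$, and on $\{\xi+\eta\ge(1+\eps)L\}$ if $D=1$. Finally, $t^\alpha L^{-q}\|u(\cdot,t)\|_\infty\to U(0,0)$, that is,
$$
t\,\|u(\cdot,t)\|_\infty^{p-2}\sim
\begin{cases}
\displaystyle\frac1{(p-2)(1-D^{-1})}\Big(\frac{\log t}{(p-1)h}\Big)^{p-1}&\text{if }D>1,\\[12pt]
\displaystyle g(0)^{p-2}\Big(\frac{R(0)\log t}{(p-2)h}\Big)^{p}&\text{if }D=1.
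\end{cases}
$$
\end{theorem}

Thus the solution forgets its datum, including its mass, and also the shape of $\psi$. For $D=1$ the profile depends only on $p$. With $\partial_s=\partial_\xi-\partial_\eta$, it solves
$$-\partial_s\Phi(\partial_sU)=\alpha U,\qquad U_\xi|_{\xi=0}=0,\qquad U_\eta|_{\eta=0}=0,\qquad U(1,0)=U(0,1)=0 .$$
It is positive on the open hypotenuse, so the limit has a jump there.

\begin{remark}\rm
For hyperbolic $A$, Theorem \ref{T2} and conservation of mass give $\|u(\cdot,t)\|_r^r=t^{-(r-1)/(p-2)+o(1)}$ for $1<r<\infty$, because $\{\xi+\eta\le n\}$ has measure $e^{hn+o(n)}$. So the exponent $(r-1)/(p-2)$ in \cite[Theorem 1.2]{IPRS} is sharp for the $r$-th power of the norm, which is the quantity that the proof in \cite{IPRS} estimates.
\end{remark}

For $p<2$, the exponential decay obtained in \cite{IPRS} can be replaced by extinction, and no spectral gap is needed.

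\begin{theorem}\label{T3}
Let $1<p<2$, $h>0$ and $u_0\in L^1(\rrd)\cap L^\infty(\rrd)$. Then $u(\cdot,t)=0$ for $t\ge C(\|u_0\|_2+\|u_0\|_\infty)^{2-p}$, where $C$ depends only on $K$ and $p$.
\end{theorem}

The closest antecedent of Theorem \ref{T2} is the work of V\'azquez \cite{V} on the porous medium equation in hyperbolic space, continued in \cite{GMV}. There the front is also logarithmic, and \eqref{U1} is the counterpart of the profile in \cite{V}. That setting has radial symmetry and a spectral gap. Our case $D=1$ has neither, and we know of no earlier counterpart of \eqref{U2}. Decay estimates by means of Faber--Krahn inequalities, and their sharpness by confinement of mass, were obtained on graphs by Andreucci and Tedeev \cite{AT}; see \cite{S,SZ} for recent related work. Our treatment of the case $h=0$ follows this scheme.

The main difficulty is to show that the front moves at the largest speed compatible with conservation of mass. We have no explicit barrier for this. We use instead a Hardy inequality, which would fail by a logarithmic factor if the mass stayed far behind the front (Lemma \ref{key}). The second ingredient is a corrector for $\xi$ and $\eta$, which produces the Neumann conditions for an arbitrary $\psi$ (Lemma \ref{corr}). When $h>0$ but $A$ is not hyperbolic, we prove that $U$ is still an asymptotic upper bound. We do not know whether it is the limit.

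Section \ref{S2} bounds the first eigenvalue of a set in terms of its measure. Section \ref{S3} contains all of Theorem \ref{T1} except one upper bound. In Section \ref{S4} we locate the front, and in Section \ref{S5} we complete the proofs of Theorems \ref{T1} and \ref{T2}. Theorem \ref{T3} is proved in Section \ref{S6}.

\section{The first eigenvalue in sets of large measure}\label{S2}

We denote by $c,C$ positive constants that may change from line to line, and by $B$ the closed unit ball. The \emph{neighbours} of $x$ are the points $x^\uparrow=Ax+z$ and $x^\downarrow=A^{-1}(x-z)$, with $z$ in the support of the measure $\psi\,dz$. The \emph{increments} of $\varphi$ at $x$ are $\up\varphi=\varphi(x^\uparrow)-\varphi(x)$ and $\dn\varphi=\varphi(x^\downarrow)-\varphi(x)$. Then
\begin{equation}\label{op}
\LL\varphi(x)=\int\psi(z)\big[\Phi(\up\varphi)+D^{-1}\Phi(\dn\varphi)\big]\,dz .
\end{equation}
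A translation of $x$ translates $\psi$ by a vector in the range of $I-A$, which contains $E_+\oplus E_-$. It changes $\xi$ and $\eta$ by bounded amounts. Hence we may assume that
\begin{equation}\label{zstar}
\text{the support of $\psi\,dz$ contains a point $z^*\in E_0$.}
\end{equation}

A \emph{move} is one of the maps $A$, $A^{-1}$, or a translation by a vector of $B$. Let $\rho(x,y)$ be the least number of moves leading from $x$ to $y$, and let $\BB(x,n)=\{y:\rho(x,y)\le n\}$. Neighbours are at bounded $\rho$-distance. By Horner's scheme, translation by any vector of the convex set
$$Z_n=\sum_{|k|\le n}A^kB$$
is a composition of at most $Cn$ moves.

\begin{lemma}\label{vol}
If $h>0$, then $|Z_n|\ge ce^{cn}$. If $h=0$, then $|Z_n|\asymp|\BB(0,n)|\asymp n^Q$.
\end{lemma}

\begin{proof}
If $h>0$, then $Z_n$ contains $B$ and a vector of length $e^{cn}$. If $h=0$, write $A=Se^N$, where $N$ is nilpotent and commutes with $S$, and the powers $S^k$, $k\in\zz$, are bounded. Since $e^{kN^*}\theta$ is a polynomial in $k$ of degree less than $d$, for $n\ge d$ and $\theta\in\rrd$ we have
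$$\sum_{|k|\le n}|A^{*k}\theta|\asymp n\max_{|k|\le n}|A^{*k}\theta|\asymp\sum_{i\ge0}n^{i+1}|N^{*i}\theta| .$$
The first quantity is the support function of $Z_n$, and the second bounds that of $\BB(0,n)$. In a Jordan basis for $N$, the third is comparable to the support function of a box with sides $n,n^2,\dots,n^{d_i}$ in the $i$-th block. This box has volume $n^Q$, and $Z_n\subset\BB(0,Cn)$.
\end{proof}

Put $\mathfrak n(\mu)=1$, $\log(2+\mu)$ or $(1+\mu)^{1/Q}$ in the three cases of Theorem \ref{T1}, respectively. The next proof uses the averaging argument of Coulhon and Saloff-Coste \cite{CS}.

\begin{lemma}\label{FK}
Let $1<p<\infty$. If $\varphi\in L^p(\rrd)$ vanishes outside a set $\Omega$ of finite measure, then $\|\varphi\|_p^p\le C\,\mathfrak n(|\Omega|)^p\,\EE(\varphi)$.
\end{lemma}

\begin{proof}
For $D>1$ this follows from \eqref{eigen}. Let $D=1$, so that moves preserve measure. Put $H=\EE(\varphi)^{1/p}$ and $\delta(w)=\|\varphi(\cdot+w)-\varphi\|_p$. We have $\int\psi(z)\|\varphi(A\cdot+z)-\varphi\|_p\,dz\le H$, and therefore $\int(\psi*\check\psi)\,\delta\le2H$, where $\check\psi(z)=\psi(-z)$. The function $\psi*\check\psi$ is continuous and positive at $0$, and $\delta$ is subadditive. So $\delta\le CH$ on bounded sets, and then $\|\varphi\circ A^{\pm1}-\varphi\|_p\le CH$. It follows that $\delta\le CnH$ on $Z_n$.

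The average $\bar\varphi$ of $\varphi(\cdot+w)$ over $w\in Z_n$ thus satisfies $\|\varphi-\bar\varphi\|_p\le CnH$. By H\"older's inequality, $\|\bar\varphi\|_{L^p(\Omega)}\le|\Omega||Z_n|^{-1}\|\varphi\|_p$. Take the least $n\ge1$ with $|Z_n|\ge2|\Omega|$.
\end{proof}

\section{First estimates for the evolution problem}\label{S3}

Until the end of Section \ref{S5}, $p$ and $u_0$ are as in Theorem \ref{T1}. Since $\Phi$ is locally Lipschitz, \eqref{eq} is an ordinary differential equation in the space of bounded Borel functions, and also in $L^1\cap L^\infty$. So $u$ is defined at every point, and its mass is conserved.

We use the comparison principle in the following form. \emph{If $v$ and $w$ are bounded and Lipschitz in time, $v\le w$ initially, and $v_t-\LL v\le w_t-\LL w$ wherever $v>w$, then $v\le w$.} Indeed, at such points $(v-w)_t\le C\sup(v-w)_+$, and Gronwall's lemma applies. The same proof works for all the variants of the equation that appear below.

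Following B\'enilan and Crandall \cite{BC}, we compare $u$ with $\lambda u(x,\lambda^{p-2}t)$, $\lambda\ge1$. This shows that $F(x,\tau)=e^{\alpha\tau}u(x,e^\tau)$ is nondecreasing in $\tau$:
\begin{equation}\label{F}
F_\tau=\alpha F+\LL F\ge0 .
\end{equation}

\begin{lemma}\label{sup}
The upper bounds of Theorem \ref{T1} hold if $D>1$ or $h=0$. Whenever $h>0$,
\begin{equation}\label{crude}
(1+t)\|u(\cdot,t)\|_\infty^{p-2}\le C\log^{2p}(2+t).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t\ge2$, and let $M=\sup u(\cdot,t)$ and $\mu(k)=|\{u(\cdot,t)>k\}|\le C/k$. By \eqref{F}, $-\LL u\le\alpha M/t$. We multiply by $\min\{(u-k)_+,\delta\}$, integrate and use Lemma \ref{FK} to get
$$\delta^{p-1}\mu(k+\delta)\le C\,\mathfrak n(\mu(k))^p\,(M/t)\,\mu(k).$$
Hence $\mu$ is at least halved when $k$ increases by $C(\mathfrak n(\mu(k))^pM/t)^{1/(p-1)}$. Start from $k=M/2$ and repeat until $\mu(k)\le1/(2\|K\|_\infty)$, which takes $O(\log(2+1/M))$ steps. If the final $k$ is less than $M$, we evaluate $\LL u$ along a maximizing sequence of $u$ and find $\frac12(M-k)^{p-1}\le\alpha M/t$. Adding up the increases, we see that $tM^{p-2}$ is at most
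$$C\log^{p-1}(2+1/M),\qquad C\log^{2p-1}(2+1/M),\qquad CM^{-p/Q}$$
in the three cases. We may assume $M\ge t^{-\alpha}$, and the lemma follows.
\end{proof}

Next we study how positivity spreads. Write $Kf(x)=\int K(x,y)f(y)\,dy$ and $\omega(x,t)=\int_0^tu(x,t')^{p-1}dt'$. There is $c_1=c_1(K,p)>0$ such that
\begin{equation}\label{duh}
c_1\min\{t^{-\alpha},K\omega(x,t)\}\le u(x,t)\le u_0(x)+K\omega(x,t).
\end{equation}
To see this, note that $cK(u^{p-1})-Cu^{p-1}\le u_t\le K(u^{p-1})$, which gives the upper bound. If $t^\alpha u(x,t)$ is below a small constant, then $u_t\ge-Cu^{p-1}$ forces $u(x,t')\le2u(x,t)$ for $t'\le t$. Integration then gives $u(x,t)\ge cK\omega(x,t)-u(x,t)$.

We say that a set is \emph{filled at time $\tau$} if $F(\cdot,\tau)\ge c_1$ on it. By \eqref{F} it remains filled afterwards.

\begin{lemma}\label{spread}
If $\int_{x+B}\omega(y,e^\tau)\,dy\ge\delta e^{-\alpha\tau}$, then $\BB(x,n)$ is filled at time $\tau+Cn$ for all $n\ge1$, with $C=C(K,p,\delta)$. The same conclusion holds if $x+B$ is filled at time $\tau$. In particular, $\BB(0,c\tau)$ is filled at time $\tau$ for large $\tau$.
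\end{lemma}

\begin{proof}
By \eqref{F}, for every $\sigma$,
\begin{equation}\label{om}
\omega(\cdot,e^{\sigma+1})\ge ce^{-\alpha\sigma}F(\cdot,\sigma)^{p-1}.
\end{equation}
So the second hypothesis implies the first one at time $\tau+1$. By iteration it suffices to fill $x'+B$ in bounded time when $\rho(x,x')\le1$.

Choose $0\le f\le e^{\alpha\tau}\omega(\cdot,e^\tau)$, supported in $x+B$, with integral $\delta$. Induction with \eqref{duh}, \eqref{om} and Jensen's inequality gives $F(\cdot,\tau+i)\ge c(i)(K^{i+1}f)^{(p-1)^i}$. Now $K=P+P^*$, where $Pf(x)=\int\psi(z)f(Ax+z)\,dz$, and $P^*P$ is convolution with $D^{-1}\psi*\check\psi$. Given a radius, for large $i$ the functions $(P^*P)^if$, $P^*(P^*P)^if$ and $P(P^*P)^if$ are therefore bounded below on the balls of that radius centred at $x$, $Ax$ and $A^{-1}x$. Thus after a bounded time $F\ge c$ at all neighbours of the points of $x'+B$. By \eqref{om}, one unit of time later and from then on, $K\omega\ge ce^{-\alpha\tau}$ on $x'+B$. By \eqref{duh}, this ball is filled after a further bounded time.
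\end{proof}

\begin{lemma}\label{grow}
Let $0<\alpha'<\alpha$. Let $W\ge0$ be bounded, with $-\LL W\le\alpha'W$ on $\{W>c_1\}$. If $\{W>0\}$ is filled at time $\tau$, then $F\ge W$ at time $\tau+C\log(2+\sup W)$, with $C=C(K,p,\alpha')$.
\end{lemma}

\begin{proof}
Compare $F$ with $\theta W$, where $\theta(\tau)=c_1/(c_1+\sup W)$ and $\theta'=(\alpha-\alpha')\theta$, until $\theta=1$. Where $\theta W>F$ we have $W>c_1$, and so $\theta'W\le\alpha\theta W+\theta^{p-1}\LL W$.
\end{proof}

If $W=a\,r_+^\gamma$ for a function $r$ and a constant $a>0$, convexity and the identity $(\gamma-1)(p-1)=\gamma$ give
\begin{equation}\label{conv}
-\LL W\le a^{p-2}\gamma^{p-1}\,(-\LL r)\,W\qquad\text{on }\{r>0\}.
\end{equation}
Taking $r=n-\rho(x,\cdot)$ and $a$ small, we obtain for $n\ge2$:
\begin{equation}\label{cone}
\text{if $\BB(x,n)$ is filled at time $\tau$, then $F(\cdot,\tau+C\log n)\ge cn^\gamma$ on $\BB(x,n/2)$.}
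\end{equation}

We also need some elementary properties of $\xi$, which follow from the exponential decay of $A^{-k}$ on $E_+$. If $\xi(x)\le n$, then $|A^{-n}x_+|\le C$, and so $x_+\in Z_{n+C}$. If $|A^{-n}x_+|\le2$, then $\xi(x)\le n+C$. Hence $\{\xi\le n\}\cap E_+$ has measure $\asymp e^{h_+n}$ in $E_+$ for $n\ge1$. Moreover,
\begin{equation}\label{xi}
\xi(Ax)=\xi(x)+\min\{1,|Ax_+|\},\qquad|\xi(x+w)-\xi(x)|\le C_re^{-c\xi(x)}\quad\text{for }|w|\le r ,
\end{equation}
the latter because the terms with $k\le\xi(x)-C_r$ equal $1$ in both series. The same holds for $\eta$, with $A^{-1}$, $E_-$ and $h_-$. In particular,
\begin{equation}\label{inc}
\up\xi,\ -\dn\xi=1+O(e^{-c\xi}),\qquad \dn\eta,\ -\up\eta=1+O(e^{-c\eta}).
\end{equation}

\begin{lemma}\label{low}
The three lower bounds of Theorem \ref{T1} hold.
\end{lemma}

\begin{proof}
{\bf Case I.} $D>1$. Apply Lemma \ref{spread} and \eqref{cone} with $n=c\log t$.

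{\bf Case II.} $D=1$ and $h>0$. Take Lipschitz functions $\chi_1,\chi_2$ with values in $[0,1]$, such that $\chi_1=1$ on $[1,2]$, $\chi_1=0$ outside $[\frac12,3]$, $\chi_2=1$ on $(-\infty,0]$ and $\chi_2=0$ on $[1,\infty)$. Let $\rho_0$ be the distance associated with $A|_{E_0}$, and set
$$\zeta=\chi_1(\xi/n)\,\chi_2(\xi+\eta-4n)\,\big(1-\rho_0(0,x_0)/n\big)_+ .$$
This function is supported in $\BB(0,Cn)$, and by \eqref{inc} its increments are $O(1/n)$. We cut $\{\zeta>0\}$ and $\{\zeta\ge1/2\}$ into layers of large fixed width in $\xi$, and apply Lemma \ref{vol} in $E_0$. Both sets then have measure comparable to $ne^{4hn}$ times the volume of the $\rho_0$-ball of radius $n$ (taken to be $1$ if $E_0=\{0\}$). So $\EE(\zeta)\le Cn^{-p}\|\zeta\|_p^p$.

Take $n=c\log t$, with $c$ so small that $u(\cdot,\sqrt t)\ge c_1t^{-\alpha/2}$ on the support of $\zeta$. The discrete Picone inequality \cite{BF} states that $\Phi(a_1-a_2)(\zeta_1^pa_1^{1-p}-\zeta_2^pa_2^{1-p})\le|\zeta_1-\zeta_2|^p$ for $a_i>0$ and $\zeta_i\ge0$. It gives $\frac d{dt}\int\zeta^pu^{2-p}\le\frac{p-2}2\EE(\zeta)$. Integrating from $\sqrt t$ to $t$, we get $\|u(\cdot,t)\|_\infty^{2-p}\le C\sqrt t+Ctn^{-p}$.

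{\bf Case III.} $h=0$. Let $\lambda=Q(p-2)+p$ and $r=2-1/(p-1)\in(1,2)$. We have
$$-\frac d{dt}\int u^r\ge c\iint K(x,y)\,|u(x)-u(y)|^p(u(x)+u(y))^{r-2}dx\,dy .$$
H\"older's inequality, conservation of mass and Lemma \ref{sup} yield
$$\int_t^{2t}\!\!\iint K\,|u(x)-u(y)|^{p-1}\le C\Big(\int u(\cdot,t)^r\Big)^{\frac{p-1}p}t^{\frac1p}\le C\big(t\|u(\cdot,t)\|_\infty^{p-2}\big)^{\frac1p}\le Ct^{1/\lambda}.$$
We test the equation with truncations of $\rho(0,\cdot)$ and sum over dyadic times. This gives $\int u(x,t)\rho(0,x)\,dx\le Ct^{1/\lambda}$. So half of the mass lies in $\BB(0,Ct^{1/\lambda})$, which has measure at most $Ct^{Q/\lambda}$.
\end{proof}

\section{Lower and upper bounds for the front}\label{S4}

In this section $h>0$. We shall record the direction of each jump. On $G=\zz\times\rrd$, let the neighbours of $(j,x)$ be $(j+1,x^\uparrow)$ and $(j-1,x^\downarrow)$, and define $\LL$ by \eqref{op}. For every $a\in\rrd$, the function $u(A^ja+x,t)$ is a solution on $G$. Solutions that depend only on $j$ and $w=x_-$ are solutions on $X=\zz\times E_-$. On $X$ the jumps are symmetric with respect to the measure $d\mu=e^{h_+j}dw$, so mass is computed with $\mu$. If $E_-=\{0\}$, then $dw$ is the unit mass.

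We begin with the upper bound.

\begin{lemma}\label{front}
For large $T$, all $t\le e^T$ and all $x$,
\begin{equation}\label{tail}
u(x,t)\le T^C\big(e^{-\max\{h_+\xi(x),\,h_-\eta(x)\}}+e^{-3\alpha T}\big).
\end{equation}
Let $L=\alpha T/h$ and $\eps>0$. As $T\to\infty$, $F(\cdot,T)\to0$ uniformly on $\{\xi\ge(1+\eps)L\}$, and also on $\{\xi+\eta\ge(1+\eps)L\}$ if $D=1$.
\end{lemma}

\begin{proof}
Given a function $\chi$ on $\rrd$ or on $G$ with values in $[0,1]$, put
$$\hat u=u-(1+t)\phi,\qquad \phi=(\sup u_0)\,e^{-(2+3\alpha)T\chi},\qquad t\le e^T .$$
Then $\hat u\le0$ where $\chi=0$, and $\hat u\ge u-e^{-3\alpha T}$ where $\chi=1$. Consider a point where $\hat u>0$ and the increments of $\chi$ are at most $T^{-2p-2}$ in absolute value. There $(1+t)\phi\le\|u\|_\infty$, so by \eqref{crude}
\begin{equation}\label{cut}
\LL\hat u\ge\LL u-C\|u\|_\infty^{p-2}(1+t)T^{-2p-1}\phi\ge u_t-\phi=\hat u_t .
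\end{equation}
Fix a Lipschitz function $\chi_0$ with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

By \eqref{crude}, $\|\omega(\cdot,e^T)\|_1\le T^C$. The kernel $K(x,y)$ vanishes unless $y_-$ is at bounded distance from $Ax_-$ or $A^{-1}x_-$. So \eqref{duh} gives $u(x,t)\le f_0(x_-)$ for $t\le e^T$, with $\int_{E_-}f_0\le T^C$. Let $n=\lceil C\log T\rceil$. Let $v$ solve the equation on $\{j>n\}\subset X$, with zero initial datum and boundary values $v(n,w,t)=\min\{f_0(w),\sup u(\cdot,t)\}$. Its mass is at most the influx through $j=n$, so for $j>n$
$$e^{h_+j}\int v(j,w,t)\,dw\le e^{h_+n}\int_0^{e^T}\!\!\int v(n,w,t')^{p-1}dw\,dt'\le T^C .$$

On $G$ take $\chi(j,x)=\chi_0(|A^{-j}x_+|)$. For $j\ge n$ its increments are $O(e^{-cj})$, and it vanishes on the support of $u_0$. By \eqref{cut} and comparison, $\hat u\le v$ for $j\ge n$. If $\xi(x)\ge n+C$, there is $j>n$, with $j\ge\xi(x)-C$, such that $\chi(j,y)=1$ for all neighbours $y$ of $x$ in $\rrd$. Hence $Ku(x,t)\le T^Ce^{-h_+\xi(x)}+Ce^{-3\alpha T}$. Inserting this in \eqref{duh} and using \eqref{crude}, we obtain the bound in \eqref{tail} that involves $\xi$. That bound is trivial if $\xi(x)\le n+C$. We have not used $D\ge1$, so the bound that involves $\eta$ follows on replacing $A$ by $A^{-1}$.

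The claim on $\{\xi\ge(1+\eps)L\}$ is now clear. Let $D=1$ and $\eps<1$. By \eqref{tail}, $u\le\delta_T:=2T^Ce^{-(1+\eps)\alpha T}$ where $\max\{\xi,\eta\}\ge(1+\eps)L$. On $\rrd$ take $\chi=\chi_0(\xi+\eta-(1+2\eps)L)$. Where $\hat u>\delta_T$ we have $\xi,\eta\ge\eps L$, so \eqref{cut} applies, by \eqref{inc}. Comparison with the constant $\delta_T$ gives $u\le\delta_T+e^{-3\alpha T}=o(e^{-\alpha T})$ on $\{\xi+\eta\ge(1+3\eps)L\}$.
\end{proof}

For the rest of the section $A$ is hyperbolic. The next lemma is the central step of the proof.

\begin{lemma}\label{key}
Let $v$ be the solution on $X$ whose datum is $c_1(1-|w|)_+$ for $j=0$ and zero for $j\ne0$. Let $0<\nu<\alpha/h$ and $J=\lfloor\nu T\rfloor$. For every large $T$ there is $w^*\in E_-$ such that
$$\int_0^{e^T}\!\!\int_{|w-w^*|\le1/2}v(J,w,t)^{p-1}\,dw\,dt\ge e^{-\alpha T}.$$
\end{lemma}

\begin{proof}
By comparison we may replace $v$ by the solution on $\{j\le J\}$ with the same datum and $v=0$ for $j>J$. Let $M$ be its initial mass. Constants in this proof do not depend on $T$. We use the coordinates
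$$s=J+1-j\ge1,\qquad y=A^{-j}w,\qquad d\mu=D^jdy .$$
A jump from $j$ to $j+1$ adds $A^{-j-1}z_-$ to $y$. So the equation commutes with translations in $y$, and by comparison $v$ is Lipschitz in $y$, uniformly in $j$, $t$ and $T$. As in \eqref{F}, $V(s,y,\tau)=e^{\alpha\tau}v(s,y,e^\tau)$ is nondecreasing in $\tau$.

{\bf Step 1.} \emph{A Hardy estimate.} We claim that
\begin{equation}\label{hardy}
\int_{-\infty}^{2T}e^{-\alpha\tau}\int\frac{V^{p-1}}{s^p}\,d\mu\,d\tau=\int_0^{e^{2T}}\!\!\int\frac{v^{p-1}}{s^p}\,d\mu\,dt\le CT .
\end{equation}
Let $\eps=e^{-2\alpha T}$, $l(a)=\log_+(2a/\eps)$ and $\varphi(a)=(a^{1-1/p}-\eps^{1-1/p})_+$. If $a>\eps$ and $a>a'\ge0$, then $l(a)-l(a')\ge c(a-a')/a$ and $\varphi(a)-\varphi(a')\le(a-a')a^{-1/p}$. Therefore $\Phi(a-a')(l(a)-l(a'))\ge c|\varphi(a)-\varphi(a')|^p$ for all $a,a'\ge0$. Testing the equation with $l(v)$ gives
$$\int_0^\infty\sum_{j\le J}e_j^p\,dt\le CT,\qquad\text{where } e_j^p=D^j\iint\psi(z)|\up\varphi(v)|^p\,dz\,dy\ \text{ at level }j .$$
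Let $a_j$ be the $L^p(\mu)$-norm of $\varphi(v)$ on level $j$. Then $a_{J+1}=0$ and $a_j\le D^{-1/p}a_{j+1}+e_j\le a_{j+1}+e_j$. Hardy's inequality for sequences gives $\sum(a_j/s)^p\le C\sum e_j^p$. Since $v^{p-1}\le C\varphi(v)^p+Ce^{-2T}v$, \eqref{hardy} follows.

{\bf Step 2.} \emph{Reduction to a loss of mass.} Let $\zeta(y)=1-\chi_0(|A^Jy|/T^2)$, with $\chi_0$ as above, and let $Y$ be its support. Then $D^J|Y|\le T^Ce^{hJ}$, and the increments of $\zeta$ are $O(T^{-2}e^{-cs})$. By \eqref{hardy}, for $t\le e^T$,
$$\int\zeta v(t)\,d\mu\ge M-\frac CT-e^{hJ}\int_0^t\!\!\int_{|w|\le2T^2}v|_{j=J}^{p-1}\,dw\,dt' .$$
Suppose that the left side is at most $M/2$ for some $t\le e^T$. We cover $\{|w|\le2T^2\}$ by $T^C$ balls of radius $1/2$, and the lemma follows because $h\nu<\alpha$. So assume, for a contradiction, that the mass in $\{y\in Y\}$ exceeds $M/2$ for all $t\le e^T$.

Fix a small $\delta>0$, depending only on $p$ and $\alpha-h\nu$. Let $m=\lceil e^{\delta T}\rceil$ and $I=[(1-\delta)T,T]$. If $t=e^\tau$ with $\tau\in I$, then \eqref{hardy} and monotonicity give $\int v(t)^{p-1}s^{-p}d\mu\le CT/t$. By H\"older's inequality the mass in $\{s\le m^2,\ y\in Y\}$ is at most
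$$\big(CTm^{2p}/t\big)^{\frac1{p-1}}\big(m^2T^Ce^{hJ}\big)^{\frac{p-2}{p-1}} ,$$
which tends to zero because $(p-2)h\nu<1$. Hence
\begin{equation}\label{deep}
e^{-\alpha\tau}\int_{\{s>m^2,\ y\in Y\}}V\,d\mu\ge M/4\qquad\text{for }\tau\in I .
\end{equation}
If $D>1$ this is impossible, since $v$ is bounded and the measure of this set tends to zero. From now on $D=1$.

For $s\ge m$ the jumps in $y$ are $O(e^{-cs})$, while for $\tau\le2T$ the function $V$ and its Lipschitz constant are $O(e^{2\alpha T})$. So, in this range and for each fixed $y$,
\begin{equation}\label{1d}
V_\tau=\alpha V+\Delta_pV+O(e^{-cs}),\qquad\Delta_pV(s)=\sum_\pm\Phi\big(V(s\pm1)-V(s)\big).
\end{equation}
Fix $N\ge2$ with $\delta(\beta+N)\ge\alpha+2$, and then a small $\theta>0$. Define
$$\Lambda(y,\tau)=\max\{V(s,y,\tau)/s:\ s\ge m^2,\ V(s,y,\tau)\ge\theta s^\beta\},$$
with $\max\emptyset=0$. This function is nondecreasing in $\tau$.

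{\bf Step 3.} \emph{A logarithmic gain.} Let $0\le\tau\le T+1$, let the maximum be attained at $s_0$, and put $H=V(s_0,y,\tau)\ge\theta s_0^\beta$. For $m\le s\le s_0$ consider
$$\Psi(s,\tau')=\tfrac12H(\sigma+\sigma^2)-H+cH^{p-1}s_0^{-p}(\tau'-\tau),\qquad\sigma=\frac{s-m}{s_0-m}.$$
For small $c$ we have $\Delta_p\Psi\ge2cH^{p-1}s_0^{-p}\ge\Psi_{\tau'}+1$. Also $\Psi\le V$ at $\tau'=\tau$, and at $s=m$ and $s=s_0$ until $\tau'-\tau=c^{-1}H^{2-p}s_0^p\le c^{-1}\theta^{2-p}$. By \eqref{1d}, comparison and monotonicity, $V(s,y,\tau+C)\ge\Lambda(y,\tau)s/4$ for $2m\le s\le m^2$. Consequently
$$\sum_s\frac{V(s,y,\tau+C)^{p-1}}{s^p}\ge c\,\Lambda(y,\tau)^{p-1}\sum_{s=2m}^{m^2}\frac1s\ge cT\,\Lambda(y,\tau)^{p-1}.$$
The factor $T$ cancels the one in \eqref{hardy}. Since $\Lambda$ is monotone, we obtain
\begin{equation}\label{gain}
\sum_{0\le i\le T}e^{-\alpha i}\int\Lambda(y,i)^{p-1}dy\le C .
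\end{equation}

{\bf Step 4.} \emph{$\Lambda$ controls the mass.} Let $S(y,\tau)=m^2+(\Lambda(y,\tau)/\theta)^{1/(\beta-1)}$, so that $V<\theta s^\beta$ for $s>S$. Fix $y$ and an integer $k\in I$. For $0\le\tau\le k$ put
$$\tilde S(\tau)=\max_{i=0,\dots,k}S(y,i)\,e^{\delta(\tau-i+1)}\ge S(y,\tau),\qquad W(s,\tau)=\theta\,(3\tilde S(\tau))^{\beta+N}s^{-N}.$$
For $\tilde S<s\le3\tilde S$ we have $V<\theta s^\beta\le W$. For $s>3\tilde S$ we have $|\Delta_pW|\le C(N,p)\theta^{p-2}W\le W$, by the choice of $\theta$. Since $W_\tau\ge(\alpha+2)W$ and $W$ dominates the error term, $W$ is a supersolution of \eqref{1d} there. Finally, iterating the integral form of the equation shows that $v\le C^{|j|+1}/|j|!$ on level $j$ at $t=1$, so $V\le W$ for $\tau=0$ and $s>\tilde S$. By comparison, $V\le W$ for $s>\tilde S(\tau)$ and $0\le\tau\le k$.

For $m^2\le s\le\tilde S$ we use instead $V\le\theta s^\beta+\Lambda s\le2\theta\tilde S^\beta$. Since $(\beta+1)/(\beta-1)=p-1$, we arrive at
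$$\sum_{s>m^2}V(s,y,k)\le C\tilde S(k)^{\beta+1}\le Ce^{3(\beta+1)\delta T}+C\sum_{i=0}^ke^{(\beta+1)\delta(k-i)}\Lambda(y,i)^{p-1}.$$
Multiply by $e^{-\alpha k}$, integrate over $Y$ and sum over the integers $k\in I$. For small $\delta$, the first term contributes $o(1)$, because $|Y|\le T^Ce^{h\nu T}$. The second contributes $O(1)$, by \eqref{gain} and $(\beta+1)\delta<\alpha$. But by \eqref{deep} the total is at least $(\delta T-1)M/4$. This is a contradiction for large $T$.
\end{proof}

\begin{lemma}\label{fill}
Let $\eps\in(0,1/2)$ and $L=\alpha\tau/h$. For large $\tau$, the set $\{\xi+\eta\le(1-2\eps)L\}$ is filled at time $\tau$.
\end{lemma}

\begin{proof}
{\bf Step 1.} \emph{Propagation along $E_+$.} Fix $\nu$, $T$, $J$ and $w^*$ as in Lemma \ref{key}. Let $v^r$ be the solution on $G$ whose datum is that of $v$ multiplied by the indicator of $\{|x_+|\le r\}$. By comparison and uniqueness, $v^r$ increases to $v$ as $r\to\infty$. So we can fix $r$ such that
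$$\int_0^{e^T}\!\!\int_{w^*+B}v^r(J,x,t)^{p-1}dx\,dt\ge ce^{-\alpha T},$$
with $c$ independent of $T$.

Suppose that $\{\xi\le k,\ |x_--w|\le1\}$ is filled at time $\sigma$, with $k\ge k_0(r)$ large. Let $a_-=w$ and $\xi(a)\le k-1$. By \eqref{xi}, the solution $e^{\alpha\sigma}u(A^ja+x,e^\sigma(1+t))$ on $G$ lies above $v^r$ at $t=0$, and hence always. Thus the integral of $\omega(\cdot,e^{\sigma+T+1})$ over $A^Ja+w^*+B$ is at least $ce^{-\alpha(\sigma+T)}$. By Lemma \ref{spread} this ball is filled at time $\sigma+T+C$, with $C$ independent of $T$. By \eqref{xi} again, the centres of these balls include all $x$ with $\xi(x)\le k+J-1$ and $x_-=A^Jw+w^*$.

We iterate this, starting from $k=k_0$ and $w=0$. The successive values of $w$ stay bounded, and the speed $(J-1)/(T+C)$ is as close to $\alpha/h$ as we wish. Put $\ell=(1-\eps)L$. For large $\tau$, it follows that $a+B$ is filled at time $(1-\eps/2)\tau$ for every $a\in E_+$ with $\xi(a)\le\ell+1$.

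Let $n=\lfloor\eps'L\rfloor$, with $\eps'$ small compared with $\eps$. If $\eta(x)\le3n$, then $\rho(x,x_+)\le Cn$. By Lemma \ref{spread} and \eqref{cone}, at time $\tau_0=(1-\eps/4)\tau$,
\begin{equation}\label{strip}
F\ge cn^\gamma\qquad\text{on }\{\xi\le\ell+1,\ \eta\le3n\}.
\end{equation}

{\bf Step 2.} \emph{Crossing the triangle.} Take a smooth, bounded, nonincreasing function $f$, with $f=1$ on $(-\infty,-1]$, $f(0)=0$ and $f'(0)<0<f''(0)$. For small $\theta>0$ we have $\alpha f+\theta(\Phi(f'))'\ge c$ on $(-\infty,0]$. Fix a speed $\nu'$ with $L/\nu'\le\eps\tau/8$, then a large number $r$, and put $H=(\theta r^p)^\alpha$. For $0\le\tau'-\tau_0\le(\ell-3n)/\nu'$, let
$$\Psi(x,\tau')=Hf\Big(\frac{\ell-2n-\xi+L(\xi+\eta-\ell)_+-\nu'(\tau'-\tau_0)}r\Big).$$
Where $\Psi>0$ we have $\xi\ge n$ and $\xi+\eta\le\ell+1$, and at $\tau'=\tau_0$ also $\eta\le3n$. By \eqref{strip}, for large $\tau$ we have $\Psi\le F$ at time $\tau_0$, and $\xi,\eta\ge n$ wherever $\Psi>F$.

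At such points the increments $\up$ and $\dn$ of the numerator are $-1+o(1)$ and $1+o(1)$, by \eqref{inc}. In particular $\dn\Psi\le0$, so $\LL\Psi$ does not increase if we replace $D^{-1}$ by $1$. Taylor's formula gives
$$\alpha\Psi+\LL\Psi-\Psi_{\tau'}\ge H\big(\alpha f+\theta(\Phi(f'))'-C\nu'/r-o(1)\big)>0,$$
where $o(1)$ tends to zero as $\tau\to\infty$ and then $r\to\infty$. Hence $\Psi\le F$. It follows that $\{\xi\ge2n,\ \xi+\eta\le\ell\}$ is filled at time $(1-\eps/8)\tau$.

If $\xi(x)+\eta(x)\le\ell-3n$, this set contains the unit ball centred at $A^{2n}(x+w)$ for a suitable bounded $w\in E_+$. This centre is at $\rho$-distance at most $Cn$ from $x$. For small $\eps'$, Lemma \ref{spread} finishes the proof.
\end{proof}

\section{The asymptotic profile}\label{S5}

We now build barriers that depend only on $\xi$ and $\eta$. We still assume $h>0$. The relations \eqref{inc} say little where $\xi$ or $\eta$ is bounded, so we correct the coordinates. Put
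$$\vartheta(r)=\int_0^re^{-N/(1+r')}dr',\qquad\tilde\xi=\vartheta(\xi),\qquad\tilde\eta=\vartheta(\eta).$$
Then $\vartheta$ is convex and $\vartheta(r)=r+O(\log(2+r))$.

\begin{lemma}\label{corr}
If $N$ is large, the following statements hold.
\begin{enumerate}
\item[(i)] As $\xi\to\infty$, uniformly in $z$, $\up\tilde\xi\to1$ and $0\le\up\tilde\xi+\dn\tilde\xi\le C\xi^{-2}$.
\item[(ii)] If $D>1$, then $\inf\LL\tilde\xi>0$.
\item[(iii)] Let $D=1$ and $a_1,n>0$. The integral $\int\psi\,[\Phi(a+a_1\up\tilde\xi)+\Phi(-a+a_1\dn\tilde\xi)]\,dz$ has a positive lower bound for $a\in\rr$ and $\xi(x)\le n$.
\item[(iv)] Let $D=1$ and $a_1,a_2,n>0$. Then $\LL(a_1\tilde\xi+a_2\tilde\eta)$ has a positive lower bound on $\{\xi,\eta\le n\}$.
\end{enumerate}
For $D=1$, {\rm(i)} and {\rm(iii)} also hold for $\eta$, with the arrows exchanged.
\end{lemma}

\begin{proof}
For $r'\le r$ and $N\ge1$ we have $\vartheta'(r')\le\vartheta'(r)e^{-(r-r')/(1+r)^2}$. With \eqref{inc}, this gives, for large $\xi$,
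$$\up\tilde\xi\ge(1-Ce^{-c\xi})\vartheta'(\xi),\qquad\dn\tilde\xi\ge-(1+Ce^{-c\xi}-c\xi^{-2})\vartheta'(\xi).$$
So there is $n_0$, independent of $N$, such that
\begin{equation}\label{far}
\inf_z\up\tilde\xi\ge\tfrac12\vartheta'(\xi),\qquad\inf_z\up\tilde\xi+\inf_z\dn\tilde\xi\ge c\,\xi^{-2}\vartheta'(\xi)\qquad\text{if }\xi\ge n_0 .
\end{equation}
Together with Taylor's formula, this proves (i).

For every $x$ there is $z$ in the support of $\psi\,dz$ with $\up\xi>0$. If $x_+\ne0$ take the point $z^*$ of \eqref{zstar}, and otherwise take any $z$ with $z_+\neq0$. Since $\{\xi\le n_0\}\cap E_+$ is compact, for $\xi\le n_0$ we have $\up\xi\ge c$ on a set of $\psi$-measure at least $c$. Therefore, for $\xi\le n_0$, with constants independent of $N$,
\begin{equation}\label{near}
\up\tilde\xi,\ \dn\tilde\xi\ge-C\vartheta'(\xi)\ \text{ for all }z,\qquad\up\tilde\xi\ge ce^{cN}\vartheta'(\xi)\ \text{ on a set of $\psi$-measure $\ge c$}.
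\end{equation}

Statement (ii) follows from \eqref{far} and \eqref{near} when $N$ is large. So does (iii), since $(\Phi(a+r)-\Phi(a))/r\asymp(|a|+|r|)^{p-2}$ and $\Phi(a)+\Phi(-a)=0$. The proofs for $\eta$ are the same.

It remains to prove (iv). If $\xi\ge n_0$, put $a=a_1\inf_z\up\tilde\xi$. Then $a_1\up\tilde\xi\ge a$ and $a_1\dn\tilde\xi\ge-a$, and we apply (iii) for $\eta$. The case $\eta\ge n_0$ is symmetric. If $\xi,\eta\le n_0$, let $r=\max\{a_1\vartheta'(\xi),a_2\vartheta'(\eta)\}$. All increments of $a_1\tilde\xi+a_2\tilde\eta$ are at least $-Cr$, and on a set of $\psi$-measure at least $c$ one of them is at least $(ce^{cN}-C)r$.
\end{proof}

The next lemma is a consistency property in the sense of Barles and Souganidis \cite{BS}. Recall that $\partial_s=\partial_\xi-\partial_\eta$.

\begin{lemma}\label{cons}
Let $D=1$, and let $f$ be of class $C^2$ near $P=(\xi_0,\eta_0)\in[0,\infty)^2$. Assume that $f_\xi(P)>0$ if $\xi_0=0$, and that $f_\eta(P)>0$ if $\eta_0=0$. Put $W=L^\beta f(\tilde\xi/L,\tilde\eta/L)$. If $L\to\infty$ and $(\xi(x_L),\eta(x_L))/L\to P$, then
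$$\liminf L^{-\beta}\LL W(x_L)\ge\partial_s\Phi(f_s)(P).$$
\end{lemma}

\begin{proof}
Let $d^\uparrow,d^\downarrow$ be the increments of $Lf(\tilde\xi/L,\tilde\eta/L)$ at $x_L$. Since $(\beta-1)(p-1)=\beta+1$,
$$L^{-\beta}\LL W(x_L)=L\int\psi\,[\Phi(d^\uparrow)+\Phi(d^\downarrow)]\,dz .$$
Up to $o(1)$, these are the increments of $f_\xi(P)\tilde\xi+f_\eta(P)\tilde\eta$. We may assume that each of $\xi(x_L)$ and $\eta(x_L)$ is bounded or tends to infinity. If at least one is bounded, the integral stays above a positive constant by Lemma \ref{corr}, and the limit is $+\infty$.

If both tend to infinity, then $d^\uparrow\to f_s(P)$. The term $f_\xi\cdot(\up\tilde\xi+\dn\tilde\xi)$ is nonnegative if $\xi_0=0$ and is $O(L^{-2})$ otherwise, and likewise for $\eta$. So Taylor's formula gives $d^\uparrow+d^\downarrow\ge L^{-1}(f_{ss}(P)-o(1))$. The claim follows because $\Phi$ is odd, increasing and of class $C^1$.
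\end{proof}

We need two facts about \eqref{U2}. The function $\kappa(\sigma)=|g'|/(\beta g+\sigma|g'|)$ increases from $0$ to $1$ on $[0,1]$, because $(1/\kappa)'\le1-\beta<0$. Differentiating \eqref{R}, we find $db/d\sigma=R/(1+\sigma\kappa)>0$ and
\begin{equation}\label{ode}
R'(b)=-\kappa(b/R(b)),\qquad R(1/2)=1/2 .
\end{equation}
Also, if $f=R_1(b)^\beta g(\sigma)$ with $\sigma=(|s|+\delta)/R_1(b)\le1$ and $\delta\ge0$, then
\begin{equation}\label{der}
f_b\pm|f_s|=R_1^{\beta-1}(\beta g+\sigma|g'|)\big(R_1'\pm\kappa(\sigma)\big),\qquad 2f_\xi=f_b+f_s,\quad2f_\eta=f_b-f_s .
\end{equation}
In the next two lemmas $L=\alpha\tau/h$ and $\tau\to\infty$. The first does not require $A$ to be hyperbolic.

\begin{lemma}\label{upper}
Uniformly on $\{\xi+\eta\le L\}$, we have $L^{-q}F(\cdot,\tau)\le U(\xi/L,\eta/L)+o(1)$. Moreover, $L^{-q}\sup F(\cdot,\tau)\le U(0,0)+o(1)$.
\end{lemma}

\begin{proof}
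Suppose that $W$ is bounded and at least $1$ on a set $\Omega$ and its neighbours, that $-\LL W\ge\alpha W$ in $\Omega$, and that $F\le1$ outside $\Omega$. Then $F\le W$ in $\Omega$. Indeed, if $\lambda=\sup_\Omega F/W>1$, then along a maximizing sequence \eqref{F} gives
$$\alpha\lambda W\ge-\LL F\ge-\lambda^{p-1}\LL W-o(1)\ge\alpha\lambda^{p-1}W-o(1),$$
which is impossible. We construct such a function $W$ for each small $\eps>0$.

{\bf Case I.} $D>1$. On $[0,1+\eps/2]$ let $f(r)=(1+\eps)c_D(1+\eps-r)^\gamma+\delta e^{-r/\delta^2}$. For small $\delta$ we have $(1-D^{-1})|f'|^{p-1}>\alpha f$, and $|f'(0)|\ge1/\delta$. The function $W=L^\gamma f(\tilde\xi/L)$ satisfies
$$-L^{-\gamma}\LL W=|f'(\tilde\xi/L)|^{p-1}\LL\tilde\xi+o(1).$$
By Lemma \ref{corr}, $\LL\tilde\xi\ge c$, and $\LL\tilde\xi\to1-D^{-1}$ as $\xi\to\infty$. Hence $-\LL W\ge\alpha W$ in $\Omega=\{\xi\le(1+\eps/4)L\}$, if $\delta$ is small and $L$ is large.

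{\bf Case II.} $D=1$. By \eqref{ode}, the function $R_1=R+\eps(1-b)$ satisfies $R_1>b$ and $R_1'<-\kappa(b/R_1)$ on $[0,1/2]$. Replace it by a polynomial close to it in $C^1$. For small $\delta>0$, we then have $R_1>b+\delta$ and $R_1'<-\kappa((b+\delta)/R_1)$ on $[0,1/2+\delta]$. On the triangle $|s|\le b\le1/2+\delta$ define the positive function
$$f=(1+\eps)R_1(b)^\beta g\big((|s|+\delta)/R_1(b)\big).$$
Let $f^\pm$ be given by the same formula with $\pm s$ in place of $|s|$. Near the half $\{\pm s\ge0\}$ of the triangle, $f^\pm$ is smooth and $f\le f^\pm$, with equality on that half. There $f^\pm_\xi,f^\pm_\eta<0$ by \eqref{der}, and $-\partial_s\Phi(f_s^\pm)=(1+\eps)^{p-2}\alpha f^\pm$. By Lemma \ref{cons} applied to $-f^\pm$ and by compactness of the triangle, $W=L^\beta f(\tilde\xi/L,\tilde\eta/L)$ satisfies $-\LL W\ge\alpha W$ in $\Omega=\{\xi+\eta\le(1+\delta)L\}$ for large $L$.

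In both cases $F\le1$ outside $\Omega$, by Lemma \ref{front}, so $F\le W$ in $\Omega$. Let $L\to\infty$ and then $\delta,\eps\to0$. Since $R$ is decreasing, the maximum of $U$ is $U(0,0)$ in both cases.
\end{proof}

\begin{lemma}\label{lower}
Let $A$ be hyperbolic and $\eps_0\in(0,1)$. Uniformly on $\{\xi+\eta\le(1-\eps_0)L\}$, we have $L^{-q}F(\cdot,\tau)\ge U(\xi/L,\eta/L)-o(1)$.
\end{lemma}

\begin{proof}
For each small $\eps>0$ we construct $W\ge0$, of size $O(L^q)$, with $-\LL W\le\alpha'W$ on $\{W>c_1\}$ and with support in $\{\xi+\eta\le\theta L\}$. Here $\alpha'<\alpha$ and $\theta<1$ will not depend on $L$. By Lemma \ref{fill} the support is filled at time $(1+\theta)\tau/2$. Then Lemma \ref{grow} gives $F(\cdot,\tau)\ge W$ for large $\tau$.

{\bf Case I.} $D>1$. Let $r=Lf(\tilde\xi/L,\eta/L)$, where
$$f(\xi,\eta)=1-3\eps-\xi-\delta e^{-\xi/\delta^2}-\eps^{-2}(\xi+\eta-1+2\eps)_+^2 .$$
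We have $f_s\ge-1$, and $f\ge0$ forces $\xi\le1-3\eps$ and $\xi+\eta\le1-\eps$. We claim that, for small $\delta$, $\LL r\ge-(1-D^{-1})-o(1)$ on $\{r>0\}$. We argue along sequences of points. If $\xi$ stays bounded, then in the limit $f_\xi\ge1/\delta-C_\eps$ and $|f_\eta|\le C_\eps$, so $\LL r>0$ by Lemma \ref{corr}(ii). If $\xi\to\infty$, we may assume either that $\eta\to\infty$, or that $\eta$ stays bounded, in which case the last term of $f$ vanishes nearby. In both situations $\LL r=(1-D^{-1})\Phi(f_s)+o(1)$. This proves the claim. By \eqref{conv}, $W=(1-\eps)c_D\,r_+^\gamma$ has the required properties.

{\bf Case II.} $D=1$. Continue $g$ as a solution of its equation to $[-2,2]$; it is negative for $1<|\sigma|\le2$. Let $R_1=R-\eps(1-b)$ and
$$f=(1-\eps)R_1(b)^\beta g\big(s/R_1(b)\big),\qquad|s|\le b\le1/2 .$$
By \eqref{ode}, $R_1'>-\kappa(b/R_1)$ wherever $b\le R_1$, and $R_1(1/2)<1/2$. Using \eqref{der}, we obtain:
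\begin{enumerate}
\item[(a)] at points where $f\ge0$, we have $f_\xi>0$ if $\xi=0$, and $f_\eta>0$ if $\eta=0$;
\item[(b)] for some $b_0\in(1/2-\eps,1/2)$, we have $f<0$ where $b\ge b_0$ and $\xi\eta=0$.
\end{enumerate}
Both properties survive small $C^1$ perturbations of $f$. We replace $R_1$ by a nearby polynomial, and $g$ by the smooth even solution of
$$(p-1)\big((g_\delta')^2+\delta^2\big)^{\frac{p-2}2}g_\delta''=\delta-\alpha g_\delta,\qquad g_\delta(0)=g(0),\quad g_\delta'(0)=0 .$$
By the first integral of this equation, $g_\delta\to g$ in $C^1[-3/2,3/2]$ as $\delta\to0$. Moreover, $-(\Phi(g_\delta'))'$ is at most $\alpha g_\delta-\delta$ where $\alpha g_\delta\ge\delta$, and it is negative where $0\le\alpha g_\delta<\delta$. So the new $f$ is smooth, satisfies (a) and (b), and
$$-\partial_s\Phi(f_s)<\alpha''f\quad\text{on }\{f\ge0\},\qquad\alpha''=(1-\eps)^{p-2}\alpha .$$

Fix $b_0<b_1<b_2<1/2$. By Lemma \ref{cons} and compactness, $W_0=L^\beta f(\tilde\xi/L,\tilde\eta/L)$ satisfies $-\LL W_0\le\alpha''W_0$ on $\{W_0>0,\ \xi+\eta\le2b_2L\}$ for large $L$. Let $\chi$ be a Lipschitz function with values in $[0,1]$, equal to $1$ on $[0,b_1]$ and to $0$ on $[b_2,\infty)$. Put $W=\chi((\xi+\eta)/2L)\,(W_0)_+$. By (b) and \eqref{inc}, the increments of the first factor are $O(e^{-cL})$ wherever $W>0$. Hence $-\LL W\le\alpha''W+O(e^{-cL})$ there, and any $\alpha'\in(\alpha'',\alpha)$ will do.

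In both cases, for small $\eps$ and $\delta$ and large $L$, the function $L^{-q}W$ is as close as we wish to $U(\xi/L,\eta/L)$ on $\{\xi+\eta\le(1-\eps_0)L\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The lower bounds are Lemma \ref{low}. The upper bounds are given by Lemma \ref{sup} if $D>1$ or $h=0$, and by Lemma \ref{upper} in the remaining case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Lemmas \ref{upper} and \ref{lower} give the convergence to $U$ and the limit of the maximum. Lemma \ref{front} gives the behaviour beyond the front.
\end{proof}

\section{The case $1<p<2$}\label{S6}

Here a solution is a function $u$, bounded in time with values in $L^1\cap L^\infty$, such that $u(\cdot,t)=u_0+\int_0^t\LL u$ almost everywhere. For existence and uniqueness see \cite{IPRS} and \cite[Chapter 6]{AMRT}.

\begin{proof}[Proof of Theorem \ref{T3}]
The functions $M(t)=\|u(\cdot,t)\|_\infty$ and $\|u(\cdot,t)\|_2^2$ are Lipschitz, and $\frac d{dt}\|u\|_2^2=-\EE(u)$. Fix $C_0$ with $C_0^2\ge8\|K\|_\infty$.

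Suppose first that $M>C_0\|u\|_2$. Then $|\{|u|>M/2\}|\le1/(2\|K\|_\infty)$. So, wherever $|u|$ is close enough to $M$, it decreases at a rate of at least $cM^{p-1}$. Hence $M'\le-cM^{p-1}$ at almost every such time.

Suppose now that $0<M\le2C_0\|u\|_2$. Put $\varphi=|u|/\|u\|_2$, $\varphi_k=\min\{(\varphi-2^k)_+,2^k\}$ and $\mu_k=|\{\varphi>2^k\}|\le4^{-k}$, for $k\in\zz$. Since $h>0$ and $p<2$, Lemma \ref{FK} gives
$$\EE(\varphi)\ge\sum_k\EE(\varphi_k)\ge c\sum_{2^k\le2C_0}\frac{2^{kp}\mu_{k+1}}{\log^p(2+4^{-k})}\ge c\sum_k4^k\mu_{k+1}\ge c .$$
Thus $\EE(u)\ge c\|u\|_2^p$, and $\frac d{dt}\|u\|_2\le-c\|u\|_2^{p-1}$.

It follows that $Z=\max\{M,2C_0\|u\|_2\}$ satisfies $Z'\le-cZ^{p-1}$ almost everywhere on $\{Z>0\}$. Since $p<2$, $Z$ vanishes for $t\ge CZ(0)^{2-p}$.
\end{proof}

\end{document}
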